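\documentclass[10pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\title{The Euler Class and Bott's Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 57R32; Secondary: 57R20, 20J06, 55R40.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Rk}{\mathrm{Rk}}
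\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{abstract}
We determine the universal relations among the rational Euler and Pontryagin classes of oriented foliated vector bundles, for possibly singular foliations of codimension at most $q$. They are exactly the relations that follow from Bott's vanishing theorem. In particular, for even $q$ there is a foliated plane bundle with $e^{q+1} \neq 0$. For $q = 2$ the foliation can be taken to be a submersion, so $e^3$ need not vanish on a two-parameter family of flat plane bundles.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is about the gap between two classical results, one due to Bott and the other to Milnor.

If a real vector bundle is flat along the leaves of a foliation of codimension $q$, then all polynomials of degree $> 2q$ in its rational Pontryagin classes vanish. This is Bott's vanishing theorem \cite{Bo1}, in the form given to it by Kamber and Tondeur \cite{KT}. The proof does not apply to the Euler class $e$, which is computed only by metric connections. Indeed, Milnor \cite{Mi} showed that a flat plane bundle can have $e \neq 0$. So Bott's theorem leaves undecided the products $e \cdot P$, where $P$ is a Pontryagin polynomial of degree $\leq 2q$. We ask whether they satisfy any universal relation.

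Let us fix the terminology. Following \cite{KT} we allow foliations to be singular. A {\em foliation of codimension $\leq q$} on a smooth manifold $X$ is an integrable sheaf $\Omega$ of $1$-forms whose values at any point span a space of dimension $\leq q$. It is {\em nonsingular of codimension $q$} if it is a subbundle of rank $q$. A vector bundle is {\em foliated} if it has a connection that is flat modulo $\Omega$. Details are in Section \ref{sec1}.

Denote by $I_q \subset \rH^*(\rB\SO(r), \Q)$ the ideal generated by the monomials of degree $> 2q$ in the Pontryagin classes.

\begin{thm} \label{thm0.1}
Let $r \geq 1$ and $q \geq 0$. A class $c \in \rH^*(\rB\SO(r), \Q)$ vanishes on all oriented rank $r$ foliated bundles, for all foliations of codimension $\leq q$, if and only if $c \in I_q$.

For $q \in \{ 0, 1, 2, 3, 5, 7 \}$ this remains true when only nonsingular foliations of codimension $q$ are allowed.
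\end{thm}

The essential case is $r = 2$. Here $p_1 = e^2$, so Bott's theorem kills $e^{q+1}$ when $q$ is odd, but only $e^{q+2}$ when $q$ is even. Standard examples on tori, with structure group $\SO(2)$, have $e^q \neq 0$. They can go no further, since for $\SO(2)$ Bott's argument does apply to $e$. The missing class is supplied by the next result.

\begin{thm} \label{thm0.2}
\begin{enumerate}
\item For every even $q \geq 0$ there exist a closed oriented manifold of dimension $2q+2$, a foliation of codimension $\leq q$ on it, and an oriented foliated plane bundle $E$, such that $e(E)^{q+1} \neq 0$.
\item There exist an open set $X \subset \R^N \times \R^2$ and an $\SL_2(\R)$-bundle $E$ on $X$, whose transition functions depend locally only on the last two coordinates, such that $e(E)^3 \neq 0$ in $\rH^6(X, \Q)$.
\end{enumerate}
\end{thm}

The two theorems reappear as Corollaries \ref{cor4.2} and \ref{cor4.1} respectively. The case $q = 0$ of Theorem \ref{thm0.2}(1) is Milnor's example.

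The sharpness of Bott's theorem has mostly been studied for the normal bundle of the foliation; see the surveys \cite{Hu1, Hu2}. In that setting the class $e^3$ in codimension $2$ underlies a problem of Kotschick and Morita \cite[Problem 4]{KM}. They asked whether its fiber integral $\kappa_2$ can be nonzero for a flat surface bundle. Nariman \cite{Na} has recently shown that $\kappa_2$ is nonzero in continuous cohomology.

We should say plainly what is not proved here. Our bundles are not normal bundles, so we do not solve the problem of Kotschick and Morita. Theorem \ref{thm0.2}(2) only shows that flatness along the leaves cannot force $e^3$ to vanish. Also, for $q$ outside the list in Theorem \ref{thm0.1} our examples use singular foliations, and we do not know how to remove the singularities.

Let us describe the proof. Write $G := \PSL_2(\R)$. The homology of $\rB G$ is computed by smooth singular simplices in the manifolds $G^k$. In Section \ref{sec2} we show that a cycle made of simplices of rank $\leq q$ yields a foliated bundle. If the simplices have dimension $\leq q$ then the foliation is nonsingular.

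To find such cycles we use the bundle of projective lines associated with a $G$-bundle. It need not have a section, but it can be resolved by tuples of disjoint local sections. The $(l+1)$-tuples of distinct points of $\R\mathrm{P}^1$ have $l - 2$ moduli. In total degree $2q+2$ they occur together with simplices of dimension $2q + 2 - l$, and
\[ \min(l - 2, \ 2q + 2 - l) \leq q . \]
Tuples of one or two points have positive dimensional stabilizers, and this count does not apply to them. In Section \ref{sec3} we show that they contribute nothing to the part of the homology on which a reflection acts by $-1$. The odd powers of $e$ are detected on that part. The proofs are completed in Section \ref{sec4}. For Theorem \ref{thm0.2}(2) one more observation is needed: quadruples contribute nothing either, because of a symmetry of the cross-ratio.

Several of the tools are borrowed. Replacing a missing section by a simplicial family of local sections is a device of Bott \cite{Bo2}; compare the simplicial sections of \cite{Ye}. Configurations of sections were used to compute characteristic classes by Gelfand and MacPherson \cite{GM}. Configuration complexes on the projective line, the symmetries of the cross-ratio and the ``center kills'' argument are standard in the homology of $\SL_2$ as a discrete group; see \cite{DS} and \cite{PS}. We apply them to smooth families, keeping track of the number of parameters.

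\section{Foliated Bundles and Cocycles of Small Rank} \label{sec1}

Throughout the paper manifolds and maps between them are $\mathrm{C}^{\infty}$, and chains, homology and cohomology have coefficients in $\Q$.

\begin{dfn}
Let $X$ be a manifold, and let $\Omega$ be a subsheaf of $\mathrm{C}^{\infty}$-modules of the sheaf of $1$-forms. Denote by $\cI$ the sheaf of ideals it generates in the de Rham algebra.
\begin{enumerate}
\item $\Omega$ is a {\em foliation of codimension $\leq q$} if $\d \Omega \subset \cI$, and for every $x \in X$ the values at $x$ of the elements of the stalk $\Omega_x$ span a space of dimension $\leq q$.
\item A real vector bundle $E$ on $X$ is {\em foliated} if it admits a connection whose local curvature matrices have entries in $\cI$.
\end{enumerate}
\end{dfn}

For a nonsingular foliation, condition (2) says that the connection is flat along the leaves.

\begin{prop}[Bott] \label{prop1.1}
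Let $E$ be an oriented bundle which is foliated for a foliation of codimension $\leq q$. Then $c(E) = 0$ for every $c \in I_q$.
\end{prop}

\begin{proof}
A Pontryagin monomial of degree $2j$ is represented by a homogeneous polynomial of degree $j$ in the entries of the curvature. A product of more than $q$ sections of $\cI$ is zero at every point.
\end{proof}

\begin{dfn}
Let $X = \bigcup U_i$ be an open covering, and let $g_{ij} : U_i \cap U_j \to \mathrm{GL}_r(\R)$ be a smooth cocycle. We say that it has {\em rank $\leq q$} if the following holds at every $x \in X$: the differentials at $x$ of the entries of all the $g_{ij}$ with $x \in U_i \cap U_j$ span a space of dimension $\leq q$.
\end{dfn}

This property is preserved by pullback along any smooth map.

\begin{lem} \label{lem1.1}
A bundle $E$ defined by a cocycle of rank $\leq q$ is foliated for some foliation of codimension $\leq q$. If $f : X \to Z$ is a submersion, and each $g_{ij}$ is locally a function of $f$, then $E$ is foliated for the nonsingular foliation by the fibers of $f$.
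\end{lem}

\begin{proof}
In the first case let $\Omega$ be the sheaf generated by the differentials of the entries of the $g_{ij}$. In the second case let it be generated by the pullbacks of the $1$-forms on $Z$. Glue the trivial connections on the sets $U_j$ using a partition of unity $\{ \rho_j \}$. The connection matrix on $U_i$ is $\theta_i = \sum_j \rho_j \, g_{ji}^{-1} \d g_{ji}$, and its entries are in $\Omega$. So the entries of $\d \theta_i + \theta_i \wedge \theta_i$ are in $\cI$.
\end{proof}

\begin{exa} \label{exa1.1}
On the torus $(\R / \Z)^2$, with coordinates $(y, \theta)$, consider the complex line bundle with clutching function $\exp(2 \pi i y)$ along the circle $\theta = 0$. It has degree $\pm 1$. The external tensor product of $j$ copies is an oriented plane bundle on $(\R / \Z)^{2j}$ with $e^j \neq 0$. By Lemma \ref{lem1.1} it is foliated for a nonsingular foliation of codimension $j$.
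\end{exa}

Suppose $E_1$ and $E_2$ are foliated bundles on $X_1$ and $X_2$, for foliations of codimensions $\leq q_1$ and $\leq q_2$. Then their external direct sum on $X_1 \times X_2$ is foliated for the product foliation, which has codimension $\leq q_1 + q_2$. A product of nonsingular foliations is nonsingular.

\section{Bar Complexes and their Realization} \label{sec2}

\begin{dfn}
A {\em type} is a class $\cS$ of smooth singular simplices $\sigma : \Delta^p \to M$, in all manifolds $M$, which is closed under three operations: restriction to faces, composition with smooth maps $M \to M'$, and lifting through covering maps. We denote by $C^{\cS}(M)$ the unnormalized chain complex spanned by the simplices of type $\cS$ in $M$.
\end{dfn}

Three types will be used. The first consists of all smooth simplices, and for it we omit the superscript $\cS$. The type $\Rk_q$ consists of the simplices whose differential has rank $\leq q$ everywhere. The type $\Dim_q$ consists of the simplices with $p \leq q$.

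Let $G$ be a Lie group acting on a manifold $Y$. For $k \geq 0$ define
\[ N_k(G, Y) := G \backslash (G^{k+1} \times Y) \cong G^k \times Y . \]
Omitting one of the entries $g_0, \ldots, g_k$ makes this a semi-simplicial manifold. Let $B^{\cS}(G, Y)$ be the total complex of the double complex $C^{\cS}_p \bigl( N_k(G, Y) \bigr)$. When $Y$ is a point we write $N_k(G)$ and $B^{\cS}(G)$.

The realization of $N_{\bullet}(G)$ is the usual model of the classifying space $\rB G$, and hence
\[ \rH_*(B(G)) = \rH_*(\rB G) . \]
More explicitly, $B(G)$ is the cellular chain complex of a CW complex $K(G)$ which maps to $\rB G$. It has one cell $\Delta^k \times \Delta^p$ for each smooth $\sigma : \Delta^p \to N_k(G)$, and the cells are glued by the face maps. For $0 \leq i, j \leq k$ let $\sigma_{ij} : \Delta^p \to G$ be the composite of $\sigma$ with $(g_0, \ldots, g_k) \mapsto g_i^{-1} g_j$. Over the cell $\sigma$ the universal principal bundle has $k+1$ sections $s_0, \ldots, s_k$, with
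\begin{equation} \label{eqn2.1}
s_j(t, y) = s_i(t, y) \, \sigma_{ij}(y), \qquad (t, y) \in \Delta^k \times \Delta^p .
\end{equation}
Each face inherits the sections indexed by its own vertices in $\Delta^k$.

Let $K \subset K(G)$ be a finite subcomplex, and let $z \in K$ be an interior point of the cell $\sigma$. Each $s_i$ extends to a small neighborhood of $z$: in a cell having $\sigma$ as a face, use the section indexed by the corresponding vertex. We call these local sections {\em distinguished frames}.

\begin{prop} \label{prop2.1}
Let $G \subset \mathrm{GL}_r(\R)$ be a closed subgroup and let $c \in \rH^*(\rB G)$.
\begin{enumerate}
\item Suppose $c$ is nonzero on $\rH_*(B^{\Rk_q}(G))$. Then there is a $G$-valued cocycle of rank $\leq q$ on some manifold, whose bundle $E$ has $c(E) \neq 0$.
\item Suppose $c$ is nonzero on $\rH_*(B^{\Dim_q}(G))$. Then there is such a cocycle on an open set $X \subset \R^N \times \R^q$, which locally depends only on the last $q$ coordinates.
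\end{enumerate}
\end{prop}

\begin{proof}
In either case there is a finite subcomplex $K \subset K(G)$, all of whose cells are of the given type, such that $c|_K \neq 0$. Given $\delta > 0$, let $\lambda : \R \to \R$ be a smooth function that vanishes on $(-\infty, \delta]$ and is positive elsewhere.

\medskip \noindent
(1) Triangulate $K$ by subdividing its cells linearly. Do this so finely that the closed star of each vertex $v$ lies in the domain of a distinguished frame $s_v$. Let $g_{vw}$ be the transition functions. Consider a closed simplex $\eta$. By (\ref{eqn2.1}), the functions $g_{vw}|_{\eta}$, for $v$ and $w$ vertices of $\eta$, all factor through one map
\[ \eta \to \Delta^p \xrightarrow{\sigma} N_k(G) . \]
Here the first arrow is affine, and $\sigma$ has rank $\leq q$.

Let $V$ be the set of vertices, and embed $K$ in $\R^V$ by barycentric coordinates. Take $\delta < 1 / |V|$, and define
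\[ X := \Bigl\{ t \in \R^V \ \Big| \ \sum_v t_v = 1, \text{ and } \{ v \mid t_v \geq \delta \} \text{ spans a simplex of } K \Bigr\} . \]
This is an open subset of an affine hyperplane, and it contains $K$. Define $\phi : X \to K$ by
\[ \phi(t) := \frac{\sum_v \lambda(t_v) \, v}{\sum_v \lambda(t_v)} . \]
The restriction $\phi|_K$ is homotopic to the identity, along straight lines. So the pullback $E$ of the universal bundle by $\phi$ has $c(E) \neq 0$.

The sets $U_v := \{ t_v > \delta \}$ cover $X$, and $E$ is given by the cocycle $g_{vw} \circ \phi$. Near a point $t$, the map $\phi$ is a smooth map into the single closed simplex spanned by $\{ v \mid t_v \geq \delta \}$. Hence the cocycle is smooth and has rank $\leq q$.

\medskip \noindent
(2) Let $p \leq q$. Using the barycentric subdivision, write a point $y \in \Delta^p$ as a convex combination $y = \sum_{j=0}^p \mu_j(y) \, b_j(y)$, where the $b_j(y)$ are the barycenters of a flag of faces of dimensions $j$. Put $\mu_j(y) := 0$ for $p < j \leq q$. The numbers $\mu_j(y)$ are uniquely determined. The point $b_j(y)$ is uniquely determined, and locally constant, wherever $\mu_j(y) > 0$. All this is compatible with inclusions of faces. So the $\mu_j$ are continuous functions on $K$.

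Let $L := \{ u \in \R^{q+1} \mid \sum u_j = 1 \} \cong \R^q$, and take $\delta < 1/(q+1)$. The set
\[ W := \{ (z, u) \in K \times L \mid \mu_j(z) > 0 \text{ whenever } u_j \geq \delta \} \]
is open, and it contains the graph of $\mu = (\mu_0, \ldots, \mu_q)$. Define a continuous map $\Phi : W \to K$, cell by cell, by
\[ \Phi \bigl( (t, y), u \bigr) := \bigl( t, \, \psi(y, u) \bigr), \qquad
\psi(y, u) := \frac{\sum_j \lambda(u_j) \, b_j(y)}{\sum_j \lambda(u_j)} . \]
The map $z \mapsto \Phi(z, \mu(z))$ is homotopic to the identity along straight lines. So $\Phi^* c \neq 0$.

Trivialize the pulled back bundle locally by the pullbacks of distinguished frames. Consider a point $(z, u) \in W$, with $z = (t, y)$ interior to the cell $\sigma$. Since $\Phi$ does not change $t$, the distinguished frames at $\Phi(z, u)$ are the frames $s_0, \ldots, s_k$ of $\sigma$. Let $(z', u')$ be near $(z, u)$. Only the indices $j$ with $u_j \geq \delta$ contribute to $\Phi(z', u')$, and for these the barycenter $b_j$ is the same at $z'$ as at $z$. Therefore the transition functions at $(z', u')$ are $\sigma_{ij} \bigl( \psi(y, u') \bigr)$. They are smooth functions of $u'$ alone.

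Finally embed $K$ in some $\R^N$, and choose a continuous retraction $\rho$ of an open neighborhood onto $K$. Let $X := (\rho \times \mathrm{id}_L)^{-1}(W)$ and pull the cocycle back to $X$. It is smooth, being locally a smooth function of $u$. Since $W$ is a retract of $X$, the class $c$ is nonzero on the resulting bundle.
\end{proof}

\section{Configurations on the Projective Line} \label{sec3}

In this section $\cS$ is an arbitrary type. The first lemma holds for any Lie group $G$.

\begin{lem} \label{lem3.1}
\begin{enumerate}
\item If $Y = G \times M$, with $G$ acting on the first factor, then the projection $B^{\cS}(G, Y) \to C^{\cS}(M)$ is a quasi-isomorphism.
\item Let $H \subset G$ be a closed subgroup admitting a smooth retraction $\rho : G \to H$ which commutes with left multiplication by $H$. Then the inclusion $B^{\cS}(H) \to B^{\cS}(G, G/H)$ is a quasi-isomorphism.
\end{enumerate}
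\end{lem}

\begin{proof}
(1) Here $N_k(G, Y) = G^{k+1} \times M$. Inserting $1 \in G$ as a new first entry contracts the augmented complex.

(2) Here $N_k(G, G/H) = H \backslash G^{k+1}$. Applying $\rho$ to each entry gives a left inverse of the inclusion. The other composite is homotopic to the identity, by the prism operator
\[ (g_0, \ldots, g_k) \mapsto \sum_{i=0}^k (-1)^i \bigl( g_0, \ldots, g_i, \rho(g_i), \ldots, \rho(g_k) \bigr) . \]

In both parts the operators are linear combinations of maps induced by smooth maps of manifolds. So they preserve the type $\cS$ and commute with the singular differential.
\end{proof}

From now on $G := \PSL_2(\R)$, acting on $P := \R\mathrm{P}^1 = \R \cup \{ \infty \}$. Let $\tau$ be the reflection $x \mapsto -x$ of $P$. It acts on $G$ by conjugation. If $\tau$ acts on a complex $C$, we denote by $C^-$ the $(-1)$-eigenspace. The functor $C \mapsto C^-$ is exact.

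For $l \geq 0$ let $Y_l \subset P^{l+1}$ be the manifold of $(l+1)$-tuples of distinct points. The reflection $\tau$ acts on $B^{\cS}(G, Y_l)$, through its actions on $G$ and on $P$.

\begin{prop} \label{prop3.1}
The complexes $B^{\cS}(G, Y_0)^-$ and $B^{\cS}(G, Y_1)^-$ are acyclic.
\end{prop}

\begin{proof}
We have $Y_0 = G / H_0$ and $Y_1 = G / H_1$, where
\[ H_0 := \{ x \mapsto a x + b \mid a > 0 \} \quad \text{and} \quad H_1 := \{ x \mapsto a x \mid a > 0 \} \]
are the stabilizers of the $\tau$-fixed points $\infty$ and $(\infty, 0)$. The Iwasawa decomposition provides equivariant retractions of $G$ onto both subgroups. By Lemma \ref{lem3.1}(2) it suffices to treat $B^{\cS}(H_0)^-$ and $B^{\cS}(H_1)^-$. The second complex is zero, since $\tau$ acts trivially on $H_1$.

For the first complex, fix $p$. It is enough to prove that $D^-$ is acyclic, where $D$ is the complex $k \mapsto C^{\cS}_p(N_k(H_0))$. This is a subcomplex of the bar complex of the abstract group $\mathrm{C}^{\infty}(\Delta^p, H_0)$. Call a subgroup $\Gamma$ of this group {\em good} if it contains the constant maps, and is stable under $\tau$ and under the projection $H_0 \to H_1$. Denote its bar complex by $\mathrm{Bar}(\Gamma)$.

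We claim that $\mathrm{Bar}(\Gamma)^-$ is acyclic when $\Gamma$ is good. We have $\Gamma = U \rtimes T$, where $U$ consists of maps to the group of translations, and $T$ of maps to $H_1$. The abelian group $U$ is stable under conjugation by constant dilations, so it is a $\Q$-vector space. Thus $\rH_j(U) = \bigwedge^j_{\Q} U$. The constant dilation by $2$ is central in $T$, so it acts trivially on $\rH_*(T, \rH_j(U))$. But it also acts there as multiplication by $2^j$. Hence these groups vanish for $j > 0$, and the Hochschild-Serre spectral sequence gives $\rH_*(\Gamma) = \rH_*(T)$. Since $\tau$ acts trivially on $T$, the claim follows.

An intersection of good subgroups is good. The bar complexes are spanned by subsets of a common basis, and therefore
\[ \Bigl( \sum_{i < s} \mathrm{Bar}(\Gamma_i) \Bigr) \cap \mathrm{Bar}(\Gamma_s) = \sum_{i < s} \mathrm{Bar}(\Gamma_i \cap \Gamma_s) . \]
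By the Mayer-Vietoris sequence and induction on $s$, every finite sum of complexes $\mathrm{Bar}(\Gamma)^-$, with $\Gamma$ good, is acyclic. Passing to the direct limit, so is every sum.

Now for $\sigma : \Delta^p \to M$ of type $\cS$ put
\[ \Gamma_{\sigma} := \{ f \circ \sigma \mid f \in \mathrm{C}^{\infty}(M, H_0) \} . \]
This subgroup is good. Because $\cS$ is closed under composition with smooth maps, $\mathrm{Bar}(\Gamma_{\sigma}) \subset D$. Each generator $\sigma : \Delta^p \to N_k(H_0)$ of $D$ lies in $\mathrm{Bar}(\Gamma_{\sigma})$. So $D = \sum_{\sigma} \mathrm{Bar}(\Gamma_{\sigma})$, and $D^-$ is acyclic.
\end{proof}

The group $G$ acts simply transitively on each of the two components of $Y_2$. Hence for $l \geq 2$ we have $Y_l \cong G \times M_l$, where $M_l := G \backslash Y_l$ is a manifold, and
\begin{equation} \label{eqn3.1}
\dim M_l = l - 2 .
\end{equation}
The permutation group $\Sigma_{l+1}$ acts on $Y_l$ and on $M_l$, commuting with $\tau$. For a complex $C$ with an action of $\Sigma_{l+1}$ we write $C_{\alt}$ for the coinvariants of $C \otimes \mathrm{sgn}$. This is again an exact functor.

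\begin{lem} \label{lem3.2}
One has $C^{\cS}(M_3)_{\alt}^- = 0$.
\end{lem}

\begin{proof}
A simplex $\sigma$ in $M_3$ lies in one connected component. After a permutation we may assume that it consists of quadruples $(x_0, x_1, x_2, x_3)$ in positive cyclic order. Let $\pi := (0\,1)(2\,3)$. The quadruple $(x_1, x_0, x_3, x_2)$ has the same cross-ratio as $(x_0, x_1, x_2, x_3)$, so it is its image under an element of $\mathrm{PGL}_2(\R)$. It is in negative cyclic order, so this element lies in the coset $G \tau$. Thus $\tau \circ \sigma = \pi \circ \sigma$. Since $\pi$ is even, $\tau$ acts as the identity on $C^{\cS}(M_3)_{\alt}$.
\end{proof}

\section{The Main Theorem} \label{sec4}

We keep the notation of Section \ref{sec3}.

\begin{thm} \label{thm4.1}
The homomorphism $\rH_i(B^{\cS}(G))^- \to \rH_i(\rB G)^-$ is surjective in each of these cases:
\begin{enumerate}
\item $\cS = \Rk_q$ and $i \leq 2q + 3$.
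\item $\cS = \Dim_2$ and $i \leq 6$.
\end{enumerate}
\end{thm}

The proof uses two auxiliary complexes. Omitting points makes $Y_{\bullet}$ a semi-simplicial manifold. The alternating sum of its face maps passes to the quotients $(-)_{\alt}$. So we can form the total complexes
\[ T^{\cS} := \mathrm{Tot}_{l \geq 0} \, B^{\cS}(G, Y_l)_{\alt} \quad \text{and} \quad
A^{\cS} := \mathrm{Tot}_{l \geq 2} \, C^{\cS}(M_l)_{\alt} , \]
where the $l$-th term is shifted up by $l$ degrees. There are $\tau$-equivariant chain maps
\[ B^{\cS}(G) \xleftarrow{\ \alpha \ } T^{\cS} \xrightarrow{\ \beta \ } A^{\cS} . \]
The map $\alpha$ is induced by the projection of $Y_0$ to a point, and is zero for $l > 0$. The map $\beta$ is induced by $Y_l \to M_l$ for $l \geq 2$, and is zero on the subcomplex $l \leq 1$.

\begin{lem} \label{lem4.1}
\begin{enumerate}
\item For any type $\cS$, the map $\beta : (T^{\cS})^- \to (A^{\cS})^-$ is a quasi-isomorphism.
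\item For the type of all simplices, the map $\alpha : T \to B(G)$ is surjective on homology.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Filter by $l$. Use Proposition \ref{prop3.1} for $l \leq 1$, and Lemma \ref{lem3.1}(1) for $l \geq 2$.

(2) We use \cite[Theorem 6.2]{GR}, in the case where the base is a point. It says the following. Let $Z$ be a nonempty space with an open symmetric relation, such that for any finite subset of $Z$ there is a point related to all its elements. Then the semi-simplicial space of tuples of pairwise related points has weakly contractible realization.

Take $Z = P$ with the relation $x \neq x'$. We see that $\mathrm{Tot}_l \, C(Y_l)$ has the homology of a point. Now $N_k(G, Y_l) = G^k \times Y_l$, compatibly with the face maps in $l$. By the K\"unneth formula and the filtration by $k$, the map $\mathrm{Tot}_l \, B(G, Y_l) \to B(G)$ is a quasi-isomorphism. This map factors through $\alpha$.
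\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1}]
Consider the commutative diagram
\[ \begin{CD}
\rH_i(B^{\cS}(G))^- @<{\alpha}<< \rH_i(T^{\cS})^- @>{\beta}>> \rH_i(A^{\cS})^- \\
@VVV @VVV @VVV \\
\rH_i(\rB G)^- @<{\alpha}<< \rH_i(T)^- @>{\beta}>> \rH_i(A)^- .
\end{CD} \]
By Lemma \ref{lem4.1} both maps $\beta$ are bijective, and the lower map $\alpha$ is surjective. So it suffices to show that the right vertical arrow is surjective. This will follow if $\rH_i(A / A^{\cS})^- = 0$. The complex $A / A^{\cS}$ is made up of the terms
\[ Q_{l, p} := \bigl( C_p(M_l) \, / \, C^{\cS}_p(M_l) \bigr)_{\alt}, \qquad l \geq 2, \]
in degree $l + p$.

(1) A simplex $\Delta^p \to M_l$ has rank at most $\min(p, l - 2)$, by (\ref{eqn3.1}). So $Q_{l,p} = 0$ unless $p \geq q + 1$ and $l \geq q + 3$. Hence $A / A^{\cS}$ is zero in degrees $\leq 2q + 3$.

(2) Now $Q_{l, p}$ is zero for $p \leq 2$, and it equals $C_p(M_l)_{\alt}$ for $p \geq 3$. We filter by $l$.

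The manifold $M_2$ consists of two points. So the differential $Q_{2, p} \to Q_{2, p-1}$ is bijective for even $p \geq 4$, and zero for odd $p$. Thus the complex $Q_{2, \bullet}$ is acyclic. By Lemma \ref{lem3.2} we have $Q_{3, \bullet}^- = 0$. For $l \geq 4$ all nonzero terms have degree $l + p \geq 7$. Therefore $\rH_i(A / A^{\cS})^- = 0$ for $i \leq 6$.
\end{proof}

\begin{cor} \label{cor4.1}
Theorem \ref{thm0.2} holds. In part \textup{(1)} the bundle $E$ is given by an $\SL_2(\R)$-valued cocycle of rank $\leq q$.
\end{cor}

\begin{proof}
Let $q$ be even. Take $\cS := \Rk_q$ for part (1). For part (2) take $q = 2$ and $\cS := \Dim_2$.

The group $G$ is homotopy equivalent to its subgroup of rotations, on which $\tau$ acts by inversion. Thus $\rH_{2j}(\rB G) \cong \Q$, and $\tau$ acts on it by $(-1)^j$. Since $q + 1$ is odd, Theorem \ref{thm4.1} provides a cycle $z \in B^{\cS}(G)$ whose class in $\rH_{2q+2}(\rB G)$ is nonzero.

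Put $\tilde{G} := \SL_2(\R)$. The map $N_k(\tilde{G}) \to N_k(G)$ is a covering with $2^k$ sheets. Send a simplex in $N_k(G)$ to the average of its $2^k$ lifts. This commutes with restriction to the faces of $\Delta^p$. It also commutes with omitting an entry $g_i$, because each lift of the resulting simplex arises exactly twice. So we have a chain map which is a section of $B^{\cS}(\tilde{G}) \to B^{\cS}(G)$.

The image of $z$ under this section is nonzero in $\rH_{2q+2}(\rB \tilde{G})$. As $\rH^*(\rB \tilde{G}) = \Q[e]$, the class $e^{q+1}$ does not vanish on it. Now apply Proposition \ref{prop2.1} to $\tilde{G}$. This proves part (2).

For part (1) we obtain a cocycle of rank $\leq q$ on a manifold $X$, with $e^{q+1} \neq 0$. By Thom's theorem \cite{Th}, $\rH_{2q+2}(X)$ is spanned by the images of fundamental classes of closed oriented manifolds under smooth maps. Pull the cocycle back to one of these manifolds on which $e^{q+1}$ is nonzero, and use Lemma \ref{lem1.1}.
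\end{proof}

\begin{cor} \label{cor4.2}
Theorem \ref{thm0.1} holds.
\end{cor}

\begin{proof}
One implication is Proposition \ref{prop1.1}. For the converse let $m := \lfloor r/2 \rfloor$. Restriction to the maximal torus $\SO(2)^m$ embeds $\rH^*(\rB\SO(r))$ in $\Q[x_1, \ldots, x_m]$. The Pontryagin classes become the elementary symmetric functions of the $x_i^2$. If $r$ is even then $e = x_1 \cdots x_m$.

For $a = (a_1 \geq \cdots \geq a_m \geq 0)$ let $f_a$ be the sum of the distinct monomials obtained from $x_1^{a_1} \cdots x_m^{a_m}$ by permuting the variables. A basis of $\rH^*(\rB\SO(r))$ consists of the $f_a$ with all $a_i$ even, together with, when $r$ is even, the $f_a$ with all $a_i$ odd. Put $w(a) := \sum_i 2 \lfloor a_i / 2 \rfloor$. The ideal $I_q$ is spanned by the basis elements with $w(a) > q$. So if $c \notin I_q$, then $c$ contains with nonzero coefficient some $f_a$ such that $w(a) \leq q$.

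For each $j \geq 0$ choose a manifold $X_j$, a class $z_j \in \rH_{2j}(X_j)$, and an oriented plane bundle $E_j$ which is foliated in codimension $\leq 2 \lfloor j/2 \rfloor$, such that $\bra{e(E_j)^j, z_j} = 1$. For even $j$ use Example \ref{exa1.1}, and for odd $j$ use Theorem \ref{thm0.2}(1). Let $E$ be the external direct sum of $E_{a_1}, \ldots, E_{a_m}$, with a trivial line bundle added if $r$ is odd. It is foliated in codimension $\leq w(a) \leq q$. The number
\[ \bra{c(E), \ z_{a_1} \times \cdots \times z_{a_m}} \]
is the coefficient of $x_1^{a_1} \cdots x_m^{a_m}$ in $c$, which is nonzero. This proves the first assertion.

We now restrict to nonsingular foliations. For even $j$ the example above is already nonsingular. So is the one for $j = 1$, since a cocycle of rank $0$ is locally constant. For $j = 3$ use Theorem \ref{thm0.2}(2). For odd $j \geq 5$ use Example \ref{exa1.1}, which has codimension $j$ instead of $j - 1$. The product foliation then has codimension $w(a) + \nu$, where $\nu$ is the number of odd entries $a_i \geq 5$.

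Note that $4 \nu \leq w(a)$, and that $w(a)$ is even. If $q \leq 3$ then $\nu = 0$. If $q = 5$ or $q = 7$ then $\nu \leq 1$ and $w(a) \leq q - 1$. In all these cases $w(a) + \nu \leq q$. Multiplying by a Euclidean space, foliated by points, makes the codimension exactly $q$.
\end{proof}

\section{Complements and Remarks}

\begin{rem}
The restriction to the $(-1)$-eigenspace in Theorem \ref{thm4.1}(1) cannot be dropped. Otherwise the proof of Corollary \ref{cor4.1} would give $e^{q+1} \neq 0$ for odd $q$ too, contrary to Bott's theorem. The only place where that proof of Theorem \ref{thm4.1}(1) needs the eigenspace is Proposition \ref{prop3.1}. So for plane bundles Bott's obstruction is carried entirely by the tuples of one or two points, that is, by the affine group and the group of dilations.
\end{rem}

\begin{rem}
The bundle in Theorem \ref{thm0.2}(1) admits no $\SO(2)$-valued cocycle of rank $\leq q$. For such a cocycle the connection of Lemma \ref{lem1.1} is metric, so the Euler form lies in $\cI$, and $e^{q+1} = 0$. Thus passing from $\SO(2)$ to $\SL_2(\R)$ saves exactly one parameter for each odd power of $e$, and none for the even powers.
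\end{rem}

\begin{que}
Let $q \geq 4$ be even. Is there a plane bundle with $e^{q+1} \neq 0$ which is foliated for a nonsingular foliation of codimension $q$? By the proof of Corollary \ref{cor4.2}, a positive answer for all such $q$ would extend the second assertion of Theorem \ref{thm0.1} to every codimension. It would suffice to prove that $\rH_{2q+2}(A / A^{\Dim_q})^- = 0$.
\end{que}

\end{document}
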